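# Periodic and chaotic spiking on both sides of a saddle-node-infinite-period bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of reaction-diffusion systems show nonuniform relaxation oscillations that survive a saddle-node-infinite-period (SNIPER) bifurcation. We prove that such oscillations exist, for any number of species, when one spatial mode is nearly marginal at the fold. For a Turing mode we give a sharp criterion for weakly modulated oscillations to cross the SNIPER, and we determine their period, amplitude and stability. A second criterion yields stable, strongly modulated oscillations. For a wave mode we prove chaotic spiking on both sides of the SNIPER. Each set of hypotheses is verified analytically in a theta-reaction-diffusion model.

---

In an ordinary differential equation, a SNIPER bifurcation separates rest from long-period firing [1]. A spatially extended medium need not respect this boundary. Knobloch and Yochelis [2,3] found numerically that nonuniform oscillations continue into the excitable regime, where no uniform oscillation exists. They associated this behavior with a long-wavelength instability on one side of the SNIPER and a subcritical Turing instability on the other. Linear theory [3,4] explains why the uniform states lose stability, but does not show that oscillations replace them.

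The local interaction of a fold with a second instability has a classical normal form [5], whose spatially modulated version was derived by Staal and Doelman [6]. Adding a global return produces large excursions, as in laser models [7]. The closest dynamical study is that of Krauskopf and Oldeman [8], who used numerical continuation to map out such orbits in model vector fields for a saddle-node Hopf point with reinjection. Related oscillations occur in coupled excitable units [9,10].

In this Letter we derive the return map of the partial differential equation itself and prove that the oscillations exist. The main tool is an exact formula for the slope of this map. It gives uniqueness and stability of the weakly modulated oscillation throughout the gap between the Turing point and the SNIPER. We also show that subcriticality alone does not produce such an oscillation, and we identify conditions that force chaos. Proofs not given in the text are in the supplementary material (SM).

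***Criteria for nonuniform oscillations near a SNIPER bifurcation.—*** Consider

$$\partial_t\mathbf P=\mathcal F_\mu(\mathbf P)+\mathcal D\,\partial_{xx}\mathbf P,\qquad 0<x<L,\tag{1}$$

with Neumann boundary conditions. Here $\mathbf P$ has $N$ components, some of which may be angles, $\mathcal F$ is smooth, and the eigenvalues of $\mathcal D$ have positive real part. We make two assumptions.

**(H1)** The kinetics have a nondegenerate SNIPER at $\mu=0$. That is, the Jacobian $\mathcal L$ at the fold $\mathbf P_*$ has a simple zero eigenvalue, its other eigenvalues are stable, and a loop $\Gamma(t)$ leaves and re-enters $\mathbf P_*$ along the null direction. We scale $\mu$ and the right and left null vectors so that

$$\hat{\mathbf v}_0\cdot\mathbf v_0=\hat{\mathbf v}_0\cdot\partial_\mu\mathcal F=\tfrac12\hat{\mathbf v}_0\cdot\mathcal B(\mathbf v_0,\mathbf v_0)=1,$$

where $\mathcal B$ is the second derivative of $\mathcal F_0$ at $\mathbf P_*$.

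**(H2)** At $L=L_c$ exactly one nonuniform mode $\cos k_cx$ is marginal at the fold. The matrix $\mathcal L-k_c^2\mathcal D$ has a simple eigenvalue $0$ (*Turing case*) or a simple pair $\pm i\omega$ (*wave case*), which crosses the imaginary axis transversally as $L$ varies. All other eigenvalues of nonuniform modes are stable.

Assumption (H2) is natural in the setting of Ref. [3]. The long-wavelength instability near onset corresponds to $\hat{\mathbf v}_0\cdot\mathcal D\mathbf v_0<0$ [3,4]. The fold then has an unstable band, and its largest marginal wavenumber generically satisfies (H2) with $L_c=\pi/k_c$.

Let $\nu$ be the growth rate of the critical mode at the fold for $L$ near $L_c$. Let $\mathbf v_c,\hat{\mathbf v}_c$ be its eigenvectors, with $\hat{\mathbf v}_c\cdot\mathbf v_c=1$, and define

$$\gamma+i\gamma'=\hat{\mathbf v}_c\cdot\mathcal B(\mathbf v_0,\mathbf v_c),\qquad c=\operatorname{sgn}\,\hat{\mathbf v}_0\cdot\mathcal B(\mathbf v_c,\bar{\mathbf v}_c)=\pm1.$$

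With $\mathbf v_c$ suitably scaled, the amplitudes $u$ and $z$ of the uniform and critical modes obey, to leading order,

$$\dot u=\mu+u^2+c|z|^2,\qquad \tfrac{d}{dt}|z|=(\nu+\gamma u)|z|.\tag{2}$$

The spike enters through a single linear problem,

$$\dot{\mathbf p}=[D\mathcal F_0(\Gamma(t))-k_c^2\mathcal D]\,\mathbf p.\tag{3}$$

In the Turing case, the solution with $\mathbf p\simeq|t|^{-\gamma}\mathbf v_c$ as $t\to-\infty$ satisfies $\mathbf p\simeq A\,t^{-\gamma}\mathbf v_c$ as $t\to+\infty$. This defines the *transmission coefficient* $A$. In the wave case the asymptotic forms are $|t|^{-\gamma}\operatorname{Re}[z_\mp e^{i(\omega t-\gamma'\ln|t|)}\mathbf v_c]$. The map $z_-\mapsto z_+$ is then real linear, with singular values $\sigma_1\le\sigma_2$.

Put $\mu=m\nu^2$. For $\nu,\gamma>0$ the rest state loses stability at $m\simeq m_T\equiv-1/\gamma^2$. For $\gamma\le0$ we set $m_T=-\infty$. The bifurcation at $m_T$ is subcritical when $c=1$, cf. [6].

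Take $c=1$ and $\gamma<1$. With $u=\nu U$, $|z|=\nu Z$ and time in units of $1/\nu$, Eq. (2) becomes

$$U'=m+U^2+Z^2,\qquad Z'=(1+\gamma U)Z.\tag{4}$$

An orbit arrives from $U=-\infty$ at $t=0$ with $Z\simeq y|U|^\gamma$. If it escapes to $U=+\infty$, at a time $T(y,m)$, it does so with $Z\simeq ye^{G(y,m)}U^\gamma$. In the Turing case the ensuing spike multiplies the amplitude by $A$, which suggests the return map

$$\ln y\mapsto\ln y+G(y,m)+\ln|A|.\tag{5}$$

To find its slope, use the Riccati substitution $s'=-Us$ (cf. [1]), normalized by $s|U|\to1$ as $t\downarrow0$. Let $r=\lim_{t\uparrow T}sU$. Then $Z=ye^ts^{-\gamma}$, so that

$$G=T-\gamma\ln r.\tag{6}$$

The function $E=s^2[m+U^2+Z^2/(1-\gamma)]$ extends the first integral known for $\nu=0$ [5]. Differentiation gives

$$E'=\frac{2s^2Z^2}{1-\gamma}>0.\tag{7}$$

Since $E$ runs from $1$ to $r^2$, we have $r>1$. In the coordinates $(U,\ln Z)$ the divergence of (4) is $2U$. By Liouville's formula, the slope of the transition map from $U=-K$ to $U=K$ is therefore the entry value of $s^2U'$ divided by its exit value. Letting $K\to\infty$ gives

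$$1+\frac{\partial G}{\partial\ln y}=\frac1{r^2}\in(0,1).\tag{8}$$

Thus every fixed point of (5) is stable.

**Theorem 1 (weak modulation).** *In the Turing case let $c=1$, $\gamma<1$ and $0<|A|<1$, and put $m_+=\pi^2/\ln^2|A|$. The equation $G(y,m)=-\ln|A|$ has a unique root for $m_T\le m<m_+$. If $\gamma>0$ this root continues to an interval $(m_-,m_+)$ with $m_-<m_T$; otherwise set $m_-=-\infty$.*

*For $m$ in any compact subset of $(m_-,m_+)$ and all small $\nu>0$, Eq. (1) has an exponentially orbitally stable nonuniform oscillation near $\Gamma$. With $T$ and $r$ evaluated at the root:*

- *the interspike interval is $[T+o(1)]/\nu$;*
- *the modulation during a spike is of order $\nu^{1-\gamma}$, and alternates in sign if $A<0$;*
- *the leading nontrivial Floquet multiplier per spike is $r^{-2}+o(1)$.*

*If $|A|>1$, an unstable oscillation exists for the same range of $m$, computed with $1/A$, and small $\nu<0$.*

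The period is thus finite at the SNIPER. As $m\uparrow m_+$ the amplitude $y$ tends to zero, and the limiting branch joins the uniform oscillation. For $m_-<m<m_T$ the oscillation coexists with a stable rest state.

If $c=1$ and $\gamma>1$, then at $\mu=\nu=0$ a unique solution $S$ leaves $\mathbf P_*$ with $z/u\to\sqrt{\gamma-1}$, and so does its mirror image. The relevant hypothesis is then the following open condition.

**(R)** $S$ returns to $\mathbf P_*$ along the uniform direction, and its nonuniform part is asymptotic to a nonzero multiple of $t^{-\gamma}\mathbf v_c\cos k_cx$.

**Theorem 2 (sharpness and strong modulation).** *Consider the Turing case.*

*(a) If $c=-1$, or if $c=1$ and $\gamma>1$, there is a neighborhood of the closed loop $\Gamma$ within which no solution spikes twice, for all small $|\nu|$ and small $\mu\le0$.*

*(b) Let $c=1$ and $\gamma>1$, and assume (R). For each $m_1\in(m_T,0)$ there is $m_0>0$ such that, for $m_1\le m\le m_0$ and all small $\nu>0$, Eq. (1) has an exponentially orbitally stable oscillation with $O(1)$ modulation.*

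Apart from the borderline values $\gamma=1$ and $|A|\in\{0,1\}$, oscillations near the uniform loop therefore reach the excitable side **if and only if $c=1$ and $\gamma<1$**.

**Theorem 3 (chaos).** *In the wave case let $c=1$, $\gamma<1$ and $\sigma_1<\sigma<\min(1,\sigma_2)$, and fix $m$ with $m_T\le m<\pi^2/\ln^2\sigma$. There is $C>0$ such that, for all small $\nu>0$, the spike-to-spike map has a compact forward-invariant set of nonuniform states that is semiconjugate to the full shift on at least $C/\nu$ symbols. Its topological entropy is at least $\ln(1/\nu)-O(1)$.*

The mechanism is shear followed by an anisotropic kick, as in Ref. [11]. The mode turns through $O(1/\nu)$ cycles between spikes, and the next spike amplifies it by a factor that depends on its phase.

***Case I: Periodic spiking in the theta-reaction-diffusion model.—*** The model of Ref. [3] is

$$\begin{aligned}\partial_t\theta&=1-\cos\theta+(1+\cos\theta)(\mu-w)+D_\theta\,\partial_{xx}\theta,\\ \partial_tw&=\alpha(1-\cos\theta)-w+D_w\,\partial_{xx}w+\delta\,\partial_{xx}\theta.\end{aligned}\tag{9}$$

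It satisfies (H1) for small $|\alpha|$, with the fold at $\theta=w=0$. There $\mathcal L-k^2\mathcal D$ has negative trace and determinant $D_\theta D_wk^2(k^2-k_c^2)$, where $k_c^2=(2\delta-D_\theta)/(D_\theta D_w)$. Hence (H2) holds with $L_c=\pi/k_c$ whenever $2\delta>D_\theta$. Define

$$a=k_c^2D_\theta,\qquad b=1+k_c^2D_w=2\delta/D_\theta.$$

Then $\mathbf v_0=(2/(1-2\alpha),0)$, $\hat{\mathbf v}_0\propto(1,-2)$, $\mathbf v_c\propto(1,-a/2)$ and $\hat{\mathbf v}_c\propto(b,-2)$. Since $\mathcal B(\mathbf p,\tilde{\mathbf p})=p_1\tilde p_1(1,\alpha)$, we obtain

$$c=1,\qquad\gamma=\frac{2(b-2\alpha)}{(1-2\alpha)(a+b)}.\tag{10}$$

For $\alpha=0$ the SM proves two facts. First, $0<A<1$ whenever $\gamma<1$, that is, whenever $a>b$. Second, if $D_w>D_\theta$, then (R) holds for all large $\delta$. Both conditions persist for small $|\alpha|$.

**Corollary.** *Let $D_\theta\ne D_w$. If $\delta$ is large enough, then for all sufficiently small $|\alpha|$ and $L-L_c>0$, Eq. (9) has a stable nonuniform oscillation for every $\mu$ in an interval around $0$. When $D_\theta>D_w$, it suffices that $2\delta(D_\theta-D_w)>D_\theta^2$.*

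For example, $\alpha=0$, $D_\theta=\delta=1$ and $D_w=1/6$ give $\gamma=1/2$. At $\mu=0$, Eq. (4) then reduces to $s''=-y^2e^{2t}$ with $s(0)=0$ and $s'(0)=1$. Imposing $s(T)=0$ and $r=-s'(T)$ in (6) gives the period law

$$A^2=\frac{2T-1+e^{-2T}}{e^{2T}-1-2T}.$$

The parameters used in Ref. [3] give $\gamma\approx2.2$, so for $L$ near $L_c$ that example admits no weakly modulated oscillation on the excitable side.

***Case II: Chaotic spiking in a three-variable theta model.—*** Now let the feedback act through two stages, both damped during a spike:

$$\begin{aligned}\partial_t\theta&=1-\cos\theta+(1+\cos\theta)(\mu-w_1)+\partial_{xx}\theta,\\ \partial_tw_1&=-[1+\kappa\chi(\theta)]w_1+w_2+\partial_{xx}w_1,\\ \partial_tw_2&=-[1+\kappa\chi(\theta)]w_2+\partial_{xx}w_2-18\,\partial_{xx}\theta.\end{aligned}\tag{11}$$

Here $\chi\ge0$ is smooth, $2\pi$-periodic, and positive exactly on $(\theta_1,2\pi-\theta_1)$, with $\theta_1>0$ small. The loop lies in $w_1=w_2=0$, and the dispersion relation at the fold is

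$$(\lambda+k^2)(\lambda+1+k^2)^2+36k^2=0.$$

By the Routh–Hurwitz test, a mode with $k\neq0$ is stable exactly when $(k^2-1)(4k^4+12k^2-1)>0$. At $k=1$ the roots are $-5$ and $\pm i\sqrt8$. This is the wave case, with $L_c=\pi$, $c=1$ and

$$\gamma=2\operatorname{Re}\frac{2+i\sqrt8}{4+3i\sqrt8}=\frac8{11}.$$

The SM shows that $\sigma_1<\min(1,\sigma_2)$ for large $\kappa$. Theorem 3 then gives chaotic spiking on both sides of the SNIPER for $L$ slightly above $\pi$.

***Discussion.—*** The persistence of oscillations past a SNIPER, observed in Refs. [2,3], is established here as a theorem near a marginal mode. The existence and stability of weakly modulated oscillations are decided by two quadratic coefficients at the fold and one linear problem along the loop.

Reflection extends each solution to the line. Every sufficiently long interval can be divided into equal cells with small $\nu>0$, so these solutions also exist on all long domains.

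Stability, however, is proved only on domains satisfying (H2). We have not verified (R) at the parameter values of Ref. [3], nor shown that the chaotic set is attracting. The chimera states and the Meinhardt model of Ref. [3] are not treated.

---

# Supplementary Material

## S1. Reduction near the fold

We work in $H^1$. After rescaling $x$ and $t$, the length $L$ is a regular parameter. We use the center manifold theorem and its stable foliation [12,13] in the following form.

Near $\mathbf P_*$ there are a locally invariant manifold, with coordinates $(u,z)$, and a projection $\Pi$ onto it. Both have any prescribed finite smoothness, including in the parameters, and $\Pi$ maps solutions to solutions. While a solution stays nearby, $\mathbf q=\mathbf P-\Pi\mathbf P$ and its derivative with respect to the initial data are $O(e^{-\beta t})$, with $\beta>0$. Variations along the manifold grow at a rate much smaller than $\beta$.

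The construction respects invariant subspaces and symmetries. Thus $z=0$ consists of uniform states. The manifold lies in the span of the harmonics of $\cos k_cx$, where translation by $\pi/k_c$ acts as $z\mapsto-z$.

Projecting the quadratic terms gives, with $R=|u|+|z|+|\nu|+|\mu|$,

$$\begin{aligned}\dot u=f&=\mu+u^2+c|z|^2+O\big(R(|\mu|+u^2+|z|^2)\big),\\ \tfrac d{dt}\ln|z|=g&=\nu+\gamma u+O(|\mu|+|\nu u|+u^2+|z|^2).\end{aligned}\tag{S1}$$

In the Turing case $f$ and $g$ are smooth and even in $z$. In the wave case we first remove the nonresonant quadratic terms. The remainders then depend on $\arg z$, which advances at the rate $\omega+O(R)$.

Let $\Sigma^\pm$ be the sections $u(\Pi\mathbf P)=\pm h$, with $h$ small. The return map on $\Sigma^-$ consists of a local passage to $\Sigma^+$ followed by a smooth global map. If the passage takes time $t_p$, replacing the exit point by its projection changes the return map by $O(e^{-\beta t_p/2})$ in $C^1$. In all our existence proofs $t_p\ge\mathrm{const}/\nu$, so this error is smaller than any power of $\nu$.

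Along $\Gamma$ we have $u=-1/t+O(t^{-2}\ln|t|)$. Linearizing the $z$ equation then gives the asymptotic forms stated after (3). The global map along $\Gamma$ preserves $z=0$. Let $A_h$ be its linear part in $z$ at $\mu=\nu=0$.

In the Turing case, define $n(u)\simeq|u|^\gamma$ by $d\ln n/du=g/f$ at $z=\mu=\nu=0$. Then $A_h=A\,n(-h)/n(h)$. In the wave case $A_h$ has singular values $\sigma_j[1+O(h)]$.

Finally, take $c=1$, $\mu=O(\nu^2)$ and $K$ large. Consider the *outer regions* $K\nu\le\rho\equiv|u|\le h$, with $\zeta=|z|/\rho$ bounded. There (S1) gives

$$\frac{d\ln\zeta}{d\ln\rho}=\frac{\gamma-1-\zeta^2}{1+\zeta^2}+O\Big(\rho+\frac\nu\rho\Big).\tag{S2}$$

In the Turing case it also gives

$$\frac{d\ln(|z|/n)}{d\ln\rho}=O\Big(\frac\nu\rho+\zeta^2\Big),\tag{S3}$$

and the derivative of this right side with respect to $\ln|z|$ is $O(\zeta^2)$. The time spent in the outer regions is $O(1/K\nu)$.

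## S2. Passage through the fold

**Lemma.** *Let $\gamma<1$ and $m\ge m_T$. For each $y>0$ the incoming orbit of (4) escapes to $U=+\infty$. The functions $T$ and $G$ are smooth and strictly decreasing in $y$. Moreover $G\to0$ as $y\to\infty$. As $y\to0$, $G\to\pi/\sqrt m$ if $m>0$, and $G\to\infty$ if $m\le0$.*

*Proof.* For large $|U|$, the quantity $Y=Z|U|^{-\gamma}$ satisfies

$$\frac{d\ln Y}{d\ln|U|}=O\big(|U|^{-1}+Y^2|U|^{2\gamma-2}\big).$$

This bound is integrable at infinity, as are the corresponding bounds for derivatives. Hence the incoming orbit exists, is unique, and depends smoothly on $(y,m)$. If $U\to+\infty$, then

$$\frac{d\ln(Z/U)}{d\ln U}\le\max(\gamma,0)-1+o(1).$$

So $Z/U$ decays algebraically, and the outgoing limit of $Y$ exists and is positive. The limits of $s|U|$ exist for the same reason. Escape is an open condition in $(y,m)$.

Next we show $U'>0$. This is clear for $m>0$. For $\gamma\le0$ it follows from $U'=E/s^2-\gamma Z^2/(1-\gamma)$ and $E>1$. In the remaining case, a first zero of $U'$ would have $U^2<-m\le\gamma^{-2}$. There $U''=2Z^2(1+\gamma U)>0$, a contradiction.

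Suppose $U$ stayed bounded above. Then $U'$ would be integrable and $Z'/Z$ bounded for large times, so $Z$ would be bounded. The orbit would converge to an equilibrium. An equilibrium with $U>0$ is impossible, since $s\to0$ would contradict $E>1$.

The only other candidate is $(-\sqrt{-m},0)$, which attracts no orbit with $Z>0$. Indeed, its growth rate $1-\gamma\sqrt{-m}$ is positive for $m>m_T$, and at $m=m_T$ its center manifold carries $Z'=\gamma^2Z^3/2+\cdots$. Thus the orbit escapes.

Orbits are ordered by $y$, so $T=\int dU/(m+U^2+Z^2)$ decreases with $y$. So does $G$, by (8).

As $y\to\infty$, rescaling $U$, $Z$ and $1/t$ by $y^{1/(1-\gamma)}$ reduces (4) to $U'=U^2+Z^2$, $Z'=\gamma UZ$. This system is reversible under $(U,t)\mapsto(-U,-t)$, so $G\to0$.

As $y\to0$ with $m>0$, we have $s\to m^{-1/2}\sin(\sqrt m\,t)$, and (6) gives $G\to\pi/\sqrt m$. For $m\le0$ an equilibrium blocks the axis $Z=0$, so $T\to\infty$. If $G$ stayed bounded, (8) would force $r\to1$ along a sequence, contradicting (6). ∎

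## S3. Weakly modulated oscillations

*Proof of Theorem 1.* The Lemma gives the unique root for $m_T\le m<m_+$. By (8) and the implicit function theorem, it continues below $m_T$.

In the outer regions set $y=|z|/[\nu^{1-\gamma}n(u)]$. For $y$ in a compact subset of $(0,\infty)$,

$$\zeta^2=O\big((\nu/\rho)^{2-2\gamma}\big).$$

Integrate (S3) and its variational equation. Across each outer region, the map on $\ln y$ differs from the identity by $O(K^{-1}+K^{2\gamma-2})$ in $C^1$, uniformly in $\nu$. In $|u|\le K\nu$, the rescaled system (S1) is $O(\nu)$-close to (4) in $C^1$.

Let $\nu\to0$ and then $K\to\infty$. The passage map converges in $C^1$ to $\ln y\mapsto\ln y+G$, and $\nu t_p\to T$. Since $z=O(\nu^{1-\gamma})$ on $\Sigma^+$, the global map multiplies $y$ by $|A|+o(1)$, also in $C^1$.

The full return map therefore converges in $C^1$ to

$$(\ln y,\mathbf q)\mapsto(\ln y+G+\ln|A|,\ \mathbf q_\Gamma),$$

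where $\mathbf q_\Gamma$ is the value of $\mathbf q$ at $\Gamma\cap\Sigma^-$. Each return multiplies the sign of $z$ by $\operatorname{sgn}A$.

By (8), the return map (or its second iterate if $A<0$) contracts a fixed box about the root into itself. This gives the orbit, its local uniqueness up to reflection, its stability and the stated asymptotics. All estimates are locally uniform in $m$.

For $\nu<0$, scale with $|\nu|$. The reversal $(U,t)\mapsto(-U,-t)$ shows that the limiting passage map is the inverse of the one above. When $|A|>1$, the return map has a fixed point with multiplier $r^2>1$, and this persists by the implicit function theorem. ∎

## S4. Strongly modulated oscillations

*Proof of Theorem 2(a).* Between two spikes, the projected solution must travel from $\Sigma^-$ to $\Sigma^+$. If $c=-1$ and $\mu\le0$, then $f\le0$ on $u=0$, so this is impossible.

Let $c=1$, $\gamma>1$ and $\nu\ge0$, and put $\zeta_0^2=(\gamma-1)/2$. Crossing $u=0$ requires $z\ne0$. On the rays $|z|=\zeta_0u$, Eq. (S1) gives

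$$\frac d{dt}\ln\frac{|z|}u=\Big[\nu+\frac{|\mu|}u+\frac{\gamma-1}2u\Big][1+O(R)]>0.$$

Hence $|z|>\zeta_0h$ on arrival at $\Sigma^+$. For $\nu\le0$, time reversal gives the same bound at $\Sigma^-$. Either bound excludes a sufficiently thin neighborhood of $\Gamma$. ∎

*Proof of Theorem 2(b).* At $\mu=\nu=0$, regard (S2) as a planar system for $(\rho,\zeta)$ with time $\ln\rho$. It has a saddle at $(0,\sqrt{\gamma-1})$, whose unstable manifold is $S$. This is the only orbit with $u,z>0$ along which $\zeta$ stays bounded away from $0$ and $\infty$ as $\rho\to0$.

By (R), for small $h$ the orbit $S$ meets $\Sigma^-$ with $0<\zeta\ll1$. Let $I$ be a short closed interval about the corresponding value of $|z|$. Take any sequence with $\nu\downarrow0$ and $m\to m_\infty\in[m_1,0]$. We show that the passage map on $I$ converges in $C^1$ to the constant $S\cap\Sigma^+$.

*Entry.* By (S3), $|z|$ is comparable to $\rho^\gamma$ in the incoming outer region. At $U=-K$, therefore, $Z$ is comparable to $\nu^{\gamma-1}\to0$.

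*Inner region.* Choose $U_1$ with $\sqrt{|m_1|}<U_1<1/\gamma$. The orbit reaches $U=-U_1$ in bounded scaled time and cannot cross back. Thereafter $Z$ grows at a rate bounded below. Once $Z^2>|m_1|+1$, $U'$ is bounded below as well, so the orbit reaches $U=K$ with $Z$ bounded.

Since $Z$ starts arbitrarily small and $m_\infty\le0$, the scaled time taken diverges. Thus $\nu t_p\to\infty$, and $\zeta/\rho^{\gamma-1}\to\infty$ at $U=K$.

*Exit.* By (S2), $\zeta/\rho^{\gamma-1}$ changes by only a bounded factor while $\zeta$ is below a small constant. So $\zeta$ exceeds that constant at a value of $\rho$ that tends to zero. It then stays in a compact subset of $(0,\infty)$. Every limiting orbit is therefore $S$.

*Derivative.* Liouville's formula gives

$$\frac{d\ln|z_{\rm out}|}{d\ln|z_{\rm in}|}=\frac{f_{\rm in}}{f_{\rm out}}\exp\int(\partial_uf+z\,\partial_zg)\,dt.$$

The integrand equals $2(g-\nu)/\gamma+O(\nu^2+u^2+z^2)$. Here $\int g\,dt=\ln|z_{\rm out}/z_{\rm in}|=O(1)$. Integrating $\dot u=f$ gives $\int(u^2+z^2)\,dt=O(1+\nu^2t_p)$. The derivative is thus

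$$\exp\big[-2\nu t_p/\gamma+O(1+\nu^2t_p)\big]\to0.$$

The sequence was arbitrary. Hence any prescribed $C^1$ closeness holds for $m_1\le m\le m_0$ and $\nu\le\nu_0$, once $m_0,\nu_0>0$ are small. Compose with the global map along $S$ and its mirror image. The return map, or its second iterate, then contracts a box about $S\cap\Sigma^-$ into itself. ∎

## S5. Chaotic spiking

*Proof of Theorem 3.* Put $\xi=\ln(|z|/\nu^{1-\gamma}h^\gamma)$ on both sections, and regard $G$ and $T$ as functions of $\xi$. Repeat the value estimate of Sec. S3, using (S2) in place of (S3). The local passage gives

$$\xi_{\rm out}=\xi+G(\xi)+O(h)+o(1),\qquad\phi_{\rm out}=\phi+\frac{\omega T(\xi)+o(1)}\nu,\tag{S4}$$

where $\phi$ is a continuous lift of $\arg z$. For the second formula we used $\int R\,dt=O(\ln(1/\nu))$.

By the Lemma there is $\xi_0$ with $G(\xi_0)=-\ln\sigma$. Choose $\eta>0$ with $\sigma_1<\sigma e^{-3\eta}$ and $\sigma e^{3\eta}<\sigma_2$, and then take $h\ll\eta$. There is an arc $\Phi$, of length at most $\pi/2$, along which $|A_he^{i\phi}|$ increases from $\sigma e^{-3\eta}$ to $\sigma e^{3\eta}$. Its image under $A_h$ lies inside a closed sector $\mathcal S$ of opening less than $2\pi$. For a small $\eta'>0$ define

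$$\mathcal N=\{|\xi-\xi_0|\le\eta,\ \arg z\in\mathcal S,\ \|\mathbf q-\mathbf q_\Gamma\|\le\eta'\}\subset\Sigma^-.$$

By (8), $|\xi+G(\xi)+\ln\sigma-\xi_0|\le\eta$ on $\mathcal N$. Points that exit at the two ends of $\Phi$ therefore return with $\xi<\xi_0-\eta$ and $\xi>\xi_0+\eta$, respectively. Every point that exits within $\Phi$ returns with admissible $\arg z$ and $\mathbf q$.

Call a path in $\mathcal N$ *crossing* if it joins the faces $\xi=\xi_0\pm\eta$. Since $T$ is strictly decreasing, (S4) shows that along every crossing path $\phi_{\rm out}$ covers a common interval of length at least $\mathrm{const}/\nu$. This interval contains $M\ge C/\nu$ arcs $\Phi+2\pi j$.

The sets $\mathcal N_j=\{\phi_{\rm out}\in\Phi+2\pi j\}\cap\mathcal N$ are closed and disjoint. Every crossing path has a subpath in each $\mathcal N_j$ whose image is again crossing. This is the stretching property of Ref. [14]. Nested subpaths now realize every sequence of indices $j$.

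Let $\Lambda_0$ be the closed set of points whose forward orbits stay in $\bigcup_j\mathcal N_j$. By parabolic smoothing, the closure of its image is compact. This closure is forward invariant, and the itinerary maps it continuously onto the full shift. Its entropy is therefore at least $\ln M$. ∎

## S6. Transmission coefficient of the theta model

For $\alpha=0$ the loop is $\cot(\theta/2)=-t$, $w=0$. Writing $\mathbf p=(\psi,-\varphi)$, Eq. (3) becomes

$$\dot\psi=-\Big(a+\frac{2t}{1+t^2}\Big)\psi+\frac{2t^2}{1+t^2}\varphi,\qquad\dot\varphi=\frac{ab}2\psi-b\varphi.\tag{S5}$$

This system is cooperative, and both critical eigenvectors are positive in these coordinates. Let $\hat{\mathbf p}$ be the adjoint solution with $\hat{\mathbf p}\simeq t^\gamma\hat{\mathbf v}_c$ as $t\to+\infty$. Then $\mathbf p$ and $\hat{\mathbf p}$ are positive for all $t$, so $A=\hat{\mathbf p}\cdot\mathbf p>0$. Also $\hat{\mathbf p}\simeq A|t|^\gamma\hat{\mathbf v}_c$ as $t\to-\infty$.

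Take the trial functions

$$\bar\varphi=(1+t^2)^{-\gamma/2},\qquad\bar\psi=\frac2{ab}(\dot{\bar\varphi}+b\bar\varphi).$$

They satisfy the second equation of (S5) exactly. Using $\gamma(a+b)=2b$, the residual in the first (left side minus right side) is

$$e(t)=\frac2{ab}\Big[ab-\gamma+\frac{\gamma^2t^2}{1+t^2}\Big]\frac{\bar\varphi}{1+t^2}.$$

If $a>b$, then $ab>1>\gamma$, so $e>0$. Scale $\mathbf v_c=(2/a,1)$ in these coordinates. The trial vector is then asymptotic to $|t|^{-\gamma}\mathbf v_c$ at both ends. Pairing it with $\hat{\mathbf p}$ gives

$$1-A=\int_{-\infty}^\infty\hat p_1\,e\,dt>0.$$

Hence $0<A<1$.

## S7. Return of the separatrix in the theta model

Let $\alpha=\mu=0$ and $L=L_c$. Fix $d=D_w/D_\theta>1$ and put $\epsilon=1/a$, so that $\epsilon\to0$ as $\delta\to\infty$. Then $\gamma=2(d+\epsilon)/(1+d+\epsilon)>1$. Rescale $x$ to $(0,\pi)$, use $at$ as time, and set $w=bW/2$:

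$$\theta_t=\epsilon(1-\cos\theta)-\tfrac12(d+\epsilon)(1+\cos\theta)W+\theta_{xx},\qquad W_t=-\epsilon W+dW_{xx}+\theta_{xx}.$$

The orbit $S$ lies in the invariant subspace where $W$ has zero mean, and we work there. Let $\vartheta$ be the mean of $\theta$.

At $\epsilon=0$ the critical mode is $z(1,-1/d)\cos x$. A forcing of the $\theta$ equation projects onto it with weight $\ell=d/(1+d)>1/2$. The leading nonlinear forcing is $\epsilon\theta^2/2-\theta^2z\cos x/4$, with $\theta=\vartheta+z\cos x$. Center manifold reduction, with $\epsilon$ as a parameter, therefore gives

$$\dot\vartheta=\epsilon(1-\cos\vartheta)+\tfrac14z^2(\epsilon-\vartheta+O_2),\qquad\dot z=\ell z\big(\epsilon\vartheta-\tfrac14\vartheta^2-\tfrac3{16}z^2+O_3\big).\tag{S6}$$

Here $O_j$ denotes terms of order $j$ in $(\epsilon,\vartheta,z)$. The term $O_3$ is even in $z$, and it vanishes at $\vartheta=z=0$ because the mode is marginal for every $\epsilon$. Fix a small $h$ and let $\epsilon\ll h$.

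*Departure.* On $z^2=6\epsilon^2$, the bracket in $\dot z$ equals $-(\vartheta/2-\epsilon)^2-\epsilon^2/8+O_3<0$. Thus $S$ stays in the strip $z^2\le6\epsilon^2$. The form $\vartheta^2-3\epsilon\vartheta+3\epsilon^2$ is positive definite, so $\dot\vartheta\ge\mathrm{const}\cdot\epsilon\vartheta^2$ in this strip. Hence $S$ reaches $\vartheta=h$ with $0<z=O(\epsilon)$.

*Spike.* For $h\le\vartheta\le2\pi-h$, the nonuniform part $\mathbf y=(\theta-\vartheta,W)$ obeys

$$\mathbf y_t=\mathcal A(\vartheta)\mathbf y+O\big((\epsilon+\|\mathbf y\|)\|\mathbf y\|\big),\qquad\dot\vartheta=\epsilon(1-\cos\vartheta)+O(\|\mathbf y\|^2).$$

On the mode $\cos jx$, the eigenvalues of $\mathcal A(\vartheta)$ are

$$-\frac{j^2}2\Big[1+d\mp\sqrt{(d-1)^2+4d\,j^{-2}\cos^2(\vartheta/2)}\Big].$$

The largest belongs to $j=1$. It is simple, uniformly negative on this interval, and uniformly separated from the rest.

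Initially $\|\mathbf y\|=O(\epsilon)$. Since $\mathbf y$ starts on the center manifold, its direction is $O(\epsilon)$-close to the leading eigenvector. The spectral projections vary at rate $O(\epsilon)$, so the leading component and the remainder are coupled only by $O(\epsilon)$ terms. The spectral gap then keeps their ratio $O(\epsilon)$ while $\mathbf y$ decays exponentially.

Thus $\vartheta$ reaches $2\pi-h$ after a time of order $1/\epsilon$. There the projected amplitude satisfies $0<|z|\le e^{-\mathrm{const}/\epsilon}$.

*Arrival.* Subtract $2\pi$, so that $\vartheta<0$. While $|z|\le\epsilon|\vartheta|$, Eq. (S6) gives $\dot\vartheta=\tfrac12\epsilon\vartheta^2[1+O(h)]$ and

$$\frac{d\ln|z|}{d\ln|\vartheta|}\ge2\ell[1-O(h)]>1.$$

This region is therefore invariant, and $\vartheta\to0$ with $z/\vartheta\to0$ and $z\ne0$. By (S3), $|z|$ is asymptotically proportional to $|\vartheta|^\gamma$, which proves (R).

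The point $S\cap\Sigma^-$ depends continuously on $\alpha$, and the condition $0<\zeta\ll1$ there is open. So (R) persists for small $|\alpha|$.

## S8. Transmission in the three-variable model

Let $(t_1,t_2)$ be the time interval on which $\chi>0$ along the loop. In Eq. (3) for the model (11), $\kappa$ enters only through the damping $-\kappa\chi$ of the second and third components. Solutions on $[t_1,t_2]$ are therefore bounded uniformly in $\kappa\ge0$.

By variation of constants and dominated convergence, the propagator across this interval tends, as $\kappa\to\infty$, to

$$(p_1,p_2,p_3)\mapsto(C_1p_1,0,0),\qquad C_1>0.$$

The map $z_-\mapsto z_+$ thus has a limit of rank at most one.

This limit is nonzero when $\theta_1$ is small. The plane of incoming solutions at $t_1$ is then close to the critical eigenspace, on which $p_1$ does not vanish identically. The only direction at $t_2$ that gives $z_+=0$ is close to the eigenvector for the eigenvalue $-5$, and this eigenvector is not parallel to $(1,0,0)$.

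Hence $\sigma_1\to0$ while $\sigma_2$ tends to a positive limit, and $\sigma_1<\min(1,\sigma_2)$ for large $\kappa$.
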